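\documentclass[a4paper,10pt,reqno]{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{Question}[thm]{Question}
\newtheorem{Empty}[thm]{}
\newcommand{\Head}[1]{\begin{Empty}\bf #1\end{Empty}}

\newcommand{\oM}{\overline{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Bl}{\operatorname{Bl}}

\begin{document}

\title{$F$-nef divisors on $\oM_{0,n}$ and hyperforests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
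Alexeev has shown that the $F$-conjecture fails for large $n$. We prove a
decomposition theorem which holds for all $n$: every $F$-nef divisor on
$\oM_{0,n}$ is a nonnegative combination of boundary divisors and of pull-backs
of $-(K+\psi)$ by forgetful maps. This gives a numerical condition under which a
curve is a sum of $F$-curves. For a nef divisor $D$, we show that $K+\psi+D$ is
pseudoeffective exactly when $D$ satisfies finitely many linear inequalities,
indexed by hyperforests. We also show that the Castravet--Tevelev blow-ups of the
plane contain no counterexample to the $F$-conjecture.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$F$-curves} of the moduli space $\oM_{0,n}$ are its one-dimensional
boundary strata. We call the cone that they span in $N_1(\oM_{0,n})$ the
\emph{$F$-cone}, and we call a divisor \emph{$F$-nef} if it is nonnegative on this
cone. The $F$-conjecture \cite{KM,GKM} predicted that all $F$-nef divisors are
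nef. This is true for $n\le7$ by Keel and M\textsuperscript{c}Kernan \cite{KM},
and for $n=8$ by Fedorchuk and Mellit \cite{FM}. Castravet and Tevelev \cite{CT1}
looked for a counterexample among rigid curves, and showed by reduction modulo a
prime that their candidates lie in the $F$-cone. Alexeev recently disproved the
conjecture, for very large $n$ in characteristic zero \cite{A1} and for $n=17$ in
characteristic $7$ \cite{A2}.

Two decompositions of $F$-nef divisors had been proposed as ways of proving the
conjecture. The first is $D=E$, with $E$ an effective sum of boundary divisors
\cite{GKM}. It fails for $n=12$ by an example of Pixton \cite{Pi}. The second,
due to Gibney \cite{Gi}, is $D=cK+E$ with $c\ge0$. It implies the
$F$-conjecture, so it fails as well. We show that there is a true statement of
this shape, in which the canonical class has the opposite sign.

\Head{The decomposition theorem.}
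Single out one marking $\infty$, and let $V$ be the set of the other $n-1$. For
$S\subseteq V$ with $|S|\ge3$, write $\oM_S=\oM_{0,S\cup\{\infty\}}$ and let
$\pi_S$ be the forgetful map to $\oM_S$. On each of these spaces $K$ is the
canonical class and $\psi$ is the cotangent class at $\infty$. Attaching a fixed
curve at $\infty$ embeds $\oM_S$ in $\oM_V=\oM_{0,n}$, and $D_S$ denotes the
restriction of a divisor $D$ to $\oM_S$. Divisors have real coefficients and are
taken up to numerical equivalence.

\begin{thm}\label{main}
Let $D$ be an $F$-nef divisor on $\oM_{0,n}$.
\begin{itemize}
\item[(a)] There are numbers $\la,c_S\ge0$ and an effective sum $E$ of boundary
divisors such that
$$D=-\la(K+\psi)+\sum_{S\subsetneq V}c_S\,\pi_S^*D_S+E.$$
\item[(b)] There are numbers $\la_S\ge0$ and an effective sum $E'$ of boundary
divisors such that
$$D=-\sum_{S\subseteq V}\la_S\,\pi_S^*(K+\psi)+E'.$$
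\end{itemize}
\end{thm}

We index each boundary divisor $\de_A$ by its side $A\subset V$ not containing
$\infty$, and we set
$$r(A)=\max(|A|-2,\,0).$$

\begin{cor}\label{curves}
Let $C\subset\oM_{0,n}$ be an irreducible curve that meets the interior. Suppose
that
\begin{equation}\label{sparse}
\sum_A(C\cdot\de_A)\,r(A\cap S)\le (C\cdot\psi)\,r(S)
\quad\text{for all }S\subseteq V.
\end{equation}
Then the class of $C$ lies in the $F$-cone.
\end{cor}

No assumption is made on the genus or the degree of $C$. Unlike in applications
of the Cone Theorem, $C$ need not span an extremal ray.

\Head{Adjoint divisors.}
We call a collection $\Ga$ of subsets of $V$, possibly empty, a \emph{linear
hypergraph} if each member has at least three elements and two distinct members
share at most one. We call $\Ga$ a \emph{hyperforest} if in addition
$$\sum_{P\in\Ga}r(P\cap A)\le r(A)\quad\text{for all }A\subseteq V.$$
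This is a form of the convexity axiom for the hypertrees of \cite{CT2}, and
\eqref{sparse} is its fractional version.

The pseudoeffective cone of $\oM_{0,n}$ is not polyhedral, already for $n=7$
\cite{Br}. For adjoint divisors, however, there is a finite and explicit answer.

\begin{thm}\label{adjoint}
Over $\CC$, let $D=f(V)\psi-\sum_{3\le|A|<|V|}f(A)\de_A$ be a nef divisor on
$\oM_{0,n}$. The following are equivalent:
\begin{itemize}
\item[(a)] $K+\psi+D$ is pseudoeffective.
\item[(b)] For every hyperforest $\Ga$ on $V$,
$$f(V)-\sum_{P\in\Ga}f(P)\ \ge\ n-3-\sum_{P\in\Ga}(|P|-2).$$
\item[(c)] $K+\psi+D$ is the sum of a nef divisor and an effective sum of
boundary divisors.
\end{itemize}
\end{thm}

In particular, a pseudoeffective divisor of this form is nonnegative on every
irreducible curve that meets the interior, whether or not the curve is rigid.

\Head{Where counterexamples can lie.}
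By a theorem of Keel and M\textsuperscript{c}Kernan
\cite[Thm.~2.2]{CT1}, a curve that meets the interior and spans an edge of the
Mori cone is rigid. The following constraints need no extremality assumption.
Call an irreducible curve $C\subset\oM_{0,n}$ a \emph{minimal counterexample} if
it meets the interior, its class is outside the $F$-cone, and its push-forward by
every map $\oM_{0,n}\to\oM_{0,n-1}$ forgetting a marking is in the $F$-cone. Every
counterexample gives rise to a minimal one (Remark \ref{reduce}).

\begin{thm}\label{minimal}
Let $C$ be a minimal counterexample, with normalization $B$, and let $i$ be any
marking. Then $(K+\psi_i)\cdot C>0$. Moreover, let $X_i\to B$ be the minimal
resolution of the family obtained by forgetting $i$ and stabilizing. Then the
section of $X_i$ given by $i$ has negative self-intersection.
\end{thm}

Projecting $n$ distinct points of the plane from a varying point defines a
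morphism $\Bl_{p_1,\ldots,p_n}\PP^2\to\oM_{0,n}$ \cite[Thm.~3.1]{CT1}. The
hypergraph construction of \cite[\S4]{CT1} finds its rigid curves on these
surfaces. We show that it cannot give a counterexample, for any configuration of
points and in any characteristic.

\begin{thm}\label{planes}
The class in $\oM_{0,n}$ of every curve on $\Bl_{p_1,\ldots,p_n}\PP^2$ lies in the
$F$-cone.
\end{thm}

This was proved for lines and exceptional curves in \cite[Prop.~3.3]{CT1}, and for
the rigid Hesse conic by an arithmetic break in \cite[\S7]{CT1}.

These results stop short of two natural goals. They give no new bound on the
first $n$ for which the $F$-conjecture fails, and they do not answer the
following question.

\begin{Question}\label{moving}
Does every curve through a general point of $\oM_{0,n}$ lie in the $F$-cone?
\end{Question}

The answer would be positive for free rational curves if $\psi$ could be removed
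from Theorem \ref{main}(b), allowing also maps that forget $\infty$. We have not
been able to do this.

\Head{Structure of the paper.}
In Section \ref{functions} we encode divisors by functions on the subsets of $V$,
a variant of the encoding used in \cite{Fe,FM,A2}. In Section \ref{proof} we prove
Theorem \ref{main} and Corollary \ref{curves}. The idea of optimizing over
hypergraphs while varying a parameter is modelled on the Dilworth truncation
\cite{Lo} and on the principal partition of a submodular function \cite{Na}. The
$F$-inequalities are what allow partitions to be replaced by linear hypergraphs.
Theorems \ref{adjoint}, \ref{minimal} and \ref{planes} are proved in Sections
\ref{adjoint section}, \ref{ruled section} and \ref{plane section}.

The ground field is algebraically closed, of any characteristic, except in
Section \ref{adjoint section}, where it is $\CC$.

\section{Divisors as functions on subsets}\label{functions}

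We use the following standard facts \cite{Ka,Ke,KM}. The class $\psi$ defines the
Kapranov morphism $\oM_V\to\PP^{|V|-2}$. The target is the space of nonconstant
tuples $(z_i)_{i\in V}$ up to translation and scaling. For $3\le|A|<|V|$, the
divisor $\de_A$ is the exceptional divisor over the linear subspace, of
codimension $|A|-1$, on which the coordinates indexed by $A$ agree. These divisors
and $\psi$ form a basis of $N^1(\oM_V)$, and
$$K=-(|V|-1)\psi+\sum_A r(A)\,\de_A.$$
For distinct $j,k\in V$ we have
\begin{equation}\label{psi}
\psi=\sum_{\{j,k\}\subseteq A\subsetneq V}\de_A.
\end{equation}

\begin{notn}
All functions on the subsets of $V$ are assumed to vanish on sets with at most
two elements. Every divisor is uniquely of the form
$$D_f=f(V)\psi-\sum_{3\le|A|<|V|}f(A)\,\de_A.$$
For example,
\begin{equation}\label{Dr}
D_r=-(K+\psi).
\end{equation}
If $\Ga$ is a linear hypergraph, we set
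$$f_\Ga(A)=f(A)-\sum_{P\in\Ga}f(A\cap P).$$
Thus $\Ga$ is a hyperforest if and only if $r_\Ga\ge0$.
\end{notn}

The class of an $F$-curve is given by three disjoint nonempty sets
$I,J,L\subset V$. The fourth part of the partition consists of $\infty$ and the
remaining markings. The degree of $D_f$ on this curve is
\begin{equation}\label{Fdeg}
f(I\cup J\cup L)-f(I\cup J)-f(I\cup L)-f(J\cup L)+f(I)+f(J)+f(L).
\end{equation}
Since $F$-curves span $N_1$, this formula shows that $(D_f)_S$ is the divisor of
the restriction of $f$ to the subsets of $S$. It is $F$-nef if $D_f$ is $F$-nef,
and it is nef if $D_f$ is nef. In the other direction, we have
\begin{equation}\label{pull}
\pi_S^*\de_B=\sum_{A\cap S=B}\de_A,\qquad
\pi_S^*\psi=\psi-\sum_{S\subseteq A\subsetneq V}\de_A.
\end{equation}
Hence $\pi_S^*D_h$ is the divisor of the function $A\mapsto h(A\cap S)$.

\begin{lemma}\label{monotone}
Let $D_f$ be $F$-nef.
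\begin{itemize}
\item[(a)] For $i\in V$, the function $u_i(B)=f(B\cup\{i\})-f(B)$ on the subsets
of $V\setminus\{i\}$ is nonnegative, and $u_i(I\cup J)\ge u_i(I)+u_i(J)$ whenever
$I\cap J=\emptyset$.
\item[(b)] For every linear hypergraph $\Ga$, the function $f_\Ga$ is
nondecreasing under inclusion. In particular $f_\Ga\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
The inequality in (a) is the nonnegativity of \eqref{Fdeg} for $L=\{i\}$. As $u_i$
vanishes on sets with at most one element, it follows that $u_i\ge0$.

For (b), let $i\notin A$. Then
$$f_\Ga(A\cup\{i\})-f_\Ga(A)=u_i(A)-\sum_{P\in\Ga,\ P\ni i}u_i(A\cap P).$$
Since $\Ga$ is linear, the sets $A\cap P$ in this sum are pairwise disjoint. The
right-hand side is therefore nonnegative by (a). Finally, $f_\Ga(\emptyset)=0$.
\end{proof}

\section{The decomposition theorem}\label{proof}

Throughout this section $D=D_f$ is $F$-nef.

\begin{defn}
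For $U\subseteq V$ with $|U|\ge3$, let
$$\la(U)=\min_\Ga\frac{f_\Ga(U)}{r_\Ga(U)},$$
where $\Ga$ runs over the linear hypergraphs on $U$ with $r_\Ga(U)>0$. We call
$\Ga$ \emph{optimal} if it attains the minimum.
\end{defn}

The empty hypergraph is always a competitor, and $\la(U)\ge0$ by Lemma
\ref{monotone}. All members of an optimal hypergraph are proper subsets of $U$.
Indeed, $U\in\Ga$ would force $\Ga=\{U\}$ and $r_\Ga(U)=0$.

The main point is that an optimal hypergraph controls $f$ on every subset of $U$.

\begin{prop}\label{key}
Let $\Ga$ be optimal on $U$ and let $\la=\la(U)$. Then:
\begin{itemize}
\item[(a)] $\la(P)\ge\la$ for every $P\in\Ga$.
\item[(b)] $f_\Ga(A)\le\la\, r_\Ga(A)$ for every $A\subseteq U$, with equality for
$A=U$.
\end{itemize}
\end{prop}

\begin{proof}
Let $e=f-\la r$. For every linear hypergraph $\Ga'$ on $U$ we have
$e_{\Ga'}(U)\ge0$. If $r_{\Ga'}(U)>0$, this is the definition of $\la$. Otherwise
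it follows from $f_{\Ga'}(U)\ge0$ and $\la\ge0$. Since $e_\Ga(U)=0$, we obtain
\begin{equation}\label{max}
\sum_{Q\in\Ga'}e(Q)\ \le\ e(U)=\sum_{P\in\Ga}e(P).
\end{equation}

(a) Let $\Ga''$ be a linear hypergraph on $P$. Replacing $P$ in $\Ga$ by the
members of $\Ga''$ gives a linear hypergraph on $U$. By \eqref{max} we have
$\sum_{Q\in\Ga''}e(Q)\le e(P)$, that is, $f_{\Ga''}(P)\ge\la\,r_{\Ga''}(P)$.

(b) We have to show that $e_\Ga(A)\le0$. Call $A$ \emph{closed} if it contains
every $P\in\Ga$ with $|A\cap P|\ge2$.

Suppose first that $A$ is closed. If $|A|\le2$, then $e_\Ga(A)=0$. If $|A|\ge3$,
remove from $\Ga$ all members contained in $A$ and add $A$ itself. The remaining
members of $\Ga$ meet $A$ in at most one element, so the result is linear. By
\eqref{max},
$$e_\Ga(A)=e(A)-\sum_{P\in\Ga,\ P\subseteq A}e(P)\le0.$$

If $A$ is not closed, choose $P\in\Ga$ with $|A\cap P|\ge2$ and
$i\in P\setminus A$. Adding $i$ to $A$ raises both $r(A)$ and $r(A\cap P)$ by one,
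and lowers none of the other numbers $r(A\cap Q)$. Hence
$r_\Ga(A\cup\{i\})\le r_\Ga(A)$. By Lemma \ref{monotone} we also have
$f_\Ga(A\cup\{i\})\ge f_\Ga(A)$. Therefore $e_\Ga(A)\le e_\Ga(A\cup\{i\})$. After
finitely many such steps we reach a closed set.
\end{proof}

The divisor of the function $e_\Ga$ has $\psi$-coefficient zero, and its
coefficient of $\de_A$ is $-e_\Ga(A)\ge0$. By \eqref{Dr} and \eqref{pull},
Proposition \ref{key}(b) thus gives the following identity on $\oM_U$:
\begin{equation}\label{step}
D_U+\la(K+\psi)=\sum_{P\in\Ga}\pi_P^*\big(D_P+\la(K+\psi)\big)+E_U.
\end{equation}
Here $\la=\la(U)$, and $E_U$ is an effective sum of boundary divisors.

\begin{prop}\label{below}
If $0\le\mu\le\la(U)$, then $D_U+\mu(K+\psi)$ is a nonnegative combination of
boundary divisors and of the divisors $\pi_S^*D_S$, for $S\subseteq U$.
\end{prop}

\begin{proof}
We use induction on $|U|$. The case $\mu=0$ is trivial, so assume that
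$0<\mu\le\la=\la(U)$. Then
$$D_U+\mu(K+\psi)=\Big(1-\frac\mu\la\Big)D_U
+\frac\mu\la\big(D_U+\la(K+\psi)\big).$$
Apply \eqref{step} to the second term. Each $P\in\Ga$ is a proper subset of $U$,
and $\la\le\la(P)$ by Proposition \ref{key}(a). So the induction hypothesis
applies to $D_P+\la(K+\psi)$. (If $|U|=3$, then $\Ga$ is empty.) Boundary divisors
pull back to effective sums of boundary divisors, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (a), take $U=V$ in \eqref{step}, and apply Proposition \ref{below} to each
$P\in\Ga$ with $\mu=\la(V)$. Part (b) follows from (a) by induction on $n$, since
the divisors $D_S$ are $F$-nef.
\end{proof}

\begin{proof}[Proof of Corollary \ref{curves}]
By \eqref{Dr} and \eqref{pull}, the inequality \eqref{sparse} says that
$\pi_S^*(K+\psi)\cdot C\le0$. As $C$ meets the interior, $C\cdot\de_A\ge0$ for all
$A$. By Theorem \ref{main}(b), every $F$-nef divisor is nonnegative on $C$. The
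$F$-cone is closed, being polyhedral, so it contains the class of $C$.
\end{proof}

\section{Adjoint divisors and hypergraph morphisms}\label{adjoint section}

In this section we work over $\CC$. As in \cite{CT1,CT2}, a hypergraph $\Ga$
defines a morphism
$$\pi_\Ga:\ \oM_V\to\prod_{P\in\Ga}\oM_P.$$
The inequalities of Theorem \ref{adjoint} come from lines in its fibers.

\begin{lemma}\label{lines}
Let $\Ga$ be a linear hypergraph on $V$ with $r_\Ga(V)>0$. There is a family of
rational curves $\ell$ covering $\oM_V$ such that
$$(K+\psi)\cdot\ell\le-r_\Ga(V)\qquad\text{and}\qquad D_f\cdot\ell\le f_\Ga(V)$$
for every $F$-nef divisor $D_f$.
\end{lemma}

\begin{proof}
For general $z\in M_{0,n}\subset\PP^{|V|-2}$, let $\Lambda_z$ be the set of tuples
$w$ such that, for each $P\in\Ga$, the restriction $w|_P$ lies in the span of
$z|_P$ and $(1,\ldots,1)$. Each $P$ imposes $|P|-2$ linear conditions. So
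$\Lambda_z$ is a linear subspace through $z$, of dimension
$\rho\ge r_\Ga(V)>0$.

Let $\ell$ be the proper transform of a general line in $\Lambda_z$ through $z$.
These curves form a covering family, so a general one is free
\cite[II.3.10]{Ko}. The deformations of a free rational curve through a fixed
point have dimension $-K\cdot\ell-2$. Our curves through $z$ form a family of
dimension $\rho-1$, hence $-K\cdot\ell\ge\rho+1$. Since $\psi\cdot\ell=1$, the
first inequality follows.

Let $m_A=\de_A\cdot\ell\ge0$. For $P\in\Ga$ the map $\pi_P$ contracts $\ell$, so
$\sum_{A\supseteq P}m_A=1$ by \eqref{pull}. By Lemma \ref{monotone}, applied to
the members of $\Ga$ contained in $A$, we have
$f(A)\ge\sum_{P\subseteq A}f(P)$. Therefore
$$D_f\cdot\ell=f(V)-\sum_Am_Af(A)\le f(V)-\sum_{P\in\Ga}f(P).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{adjoint}]
As $r(V)=n-3$, the inequality in (b) reads $f_\Ga(V)\ge r_\Ga(V)$. It is clear that
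(c) implies (a).

Assume (a). If $r_\Ga(V)\le0$, the inequality holds by Lemma \ref{monotone}.
Otherwise take $\ell$ as in Lemma \ref{lines}. A pseudoeffective divisor is
nonnegative on a covering family, so
$$0\le(K+\psi+D)\cdot\ell\le f_\Ga(V)-r_\Ga(V).$$
This proves (b).

Assume (b). We claim that $\la(V)\ge1$. Suppose not. For small $\epsilon>0$
consider the nef divisor $D_{f'}=D+\epsilon\psi$, and let $\la'$ be its value of
$\la(V)$. Whenever $r_\Ga(V)>0$ we have $f'_\Ga(V)=f_\Ga(V)+\epsilon$, so
$0<\la'<1$. Let $\Ga$ be optimal for $f'$. By Lemma \ref{monotone} and Proposition
\ref{key}(b),
$$0\le f'_\Ga(A)\le\la'\,r_\Ga(A)\quad\text{for all }A\subseteq V.$$
Hence $\Ga$ is a hyperforest. But
$f_\Ga(V)<f'_\Ga(V)=\la'\,r_\Ga(V)<r_\Ga(V)$, which contradicts (b).

We can therefore apply Proposition \ref{below} with $U=V$ and $\mu=1$. The
divisors $\pi_S^*D_S$ are nef, so we obtain (c).
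\end{proof}

\begin{ex}
Let $n=5$ and let $D=aH-\sum_{i=1}^4m_iE_i$ be nef on the blow-up of $\PP^2$ at
four general points, with $H=\psi$. Apart from $\{V\}$, a hyperforest is empty or
consists of one triple. So $K+\psi+D=(a-2)H-\sum(m_i-1)E_i$ is pseudoeffective if
and only if $a\ge2$ and $a-m_i\ge1$ for all $i$.
\end{ex}

\begin{cor}\label{split}
Let $D$ be a nef divisor such that $K+\psi+tD$ is not pseudoeffective for any
$t>0$. Then $D=\sum_{P\in\Ga}\pi_P^*D_P$ for some hyperforest $\Ga$ with
$r_\Ga(V)>0$.
\end{cor}

\begin{proof}
Write $D=D_f$. There are finitely many hyperforests, so by Theorem \ref{adjoint}
one of them satisfies $0\le tf_\Ga(V)<r_\Ga(V)$ for arbitrarily large $t$. Thus
$f_\Ga(V)=0$, and $f_\Ga$ vanishes identically by Lemma \ref{monotone}(b).
\end{proof}

\begin{rmk}
Let $\varphi$ be a fibration of $\oM_{0,n}$ over a projective variety, with very
general fiber $G$. Suppose that $K_G+\psi|_G$ is not pseudoeffective. Corollary
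\ref{split} then applies to the pull-back of an ample divisor. Hence $\varphi$
factors through the Stein factorization of a morphism $\pi_\Ga$ with
positive-dimensional fibers. Bruno and Mella \cite{BM} obtained a factorization
through forgetful maps when the fibers are linear in the Kapranov model.
\end{rmk}

\section{Minimal counterexamples and ruled surfaces}\label{ruled section}

\begin{rmk}\label{reduce}
Let $C$ be an irreducible curve outside the $F$-cone. If $C$ lies in a boundary
divisor $\oM_{0,a}\times\oM_{0,b}$, its class is the sum of the classes of its two
projections, and one of these is outside the $F$-cone. We replace $C$ by this
projection. If some forgetful image of $C$ is outside the $F$-cone, we replace $C$
by that image. Both steps lower $n$, so the process ends with a minimal
counterexample.
\end{rmk}

Let $\pi:\oM_{0,m+1}\to\oM_{0,m}$ be the universal curve. It is well known that
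$D\mapsto\pi_*(D^2)$ preserves nefness. It also preserves $F$-nefness.

\begin{lemma}\label{pairing}
If $D$ is $F$-nef on $\oM_{0,m+1}$, then $\pi_*(D^2)$ is $F$-nef on $\oM_{0,m}$.
\end{lemma}

\begin{proof}
Let $F\subset\oM_{0,m}$ be an $F$-curve. Since $\pi$ is flat,
$\pi_*(D^2)\cdot F=D^2\cdot\pi^{-1}(F)$. The components of $\pi^{-1}(F)$ are
two-dimensional strata, so each is isomorphic to $\oM_{0,5}$ or to
$\oM_{0,4}\times\oM_{0,4}$. The Mori cones of these surfaces are generated by
$F$-curves. Hence $D$ is nef on each component, and its square there is
nonnegative.
\end{proof}

Like the Keel--M\textsuperscript{c}Kernan argument, the next proof uses the Hodge
Index Theorem.

\begin{prop}\label{square}
Let $B\to\oM_{0,m}$ be a map from a smooth irreducible projective curve, whose
image meets the interior and whose class lies in the $F$-cone. Let $X$ be the
minimal resolution of the corresponding family of curves, with its natural map
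$h:X\to\oM_{0,m+1}$. If $C\subset X$ is an irreducible curve with $C^2\ge0$, then
$h_*C$ lies in the $F$-cone.
\end{prop}

\begin{proof}
Let $D$ be $F$-nef, let $H$ be ample, and set $D'=D+\epsilon H$ with
$\epsilon>0$. By Lemma \ref{pairing},
$$(h^*D')^2=\pi_*(D'^2)\cdot B\ge0.$$
A fiber of $\pi$ over a zero-dimensional stratum is a sum of $F$-curves, so
$h^*D'$ has positive degree on the fibers of $X\to B$. Hence $h^*D'$ lies in the
closure of the positive cone of $X$. The class of $C$ lies there too, so
$h^*D'\cdot C\ge0$ by the Hodge Index Theorem. Now let $\epsilon$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}]
Take $\infty=i$, choose an $F$-nef divisor $D$ with $D\cdot C<0$, and decompose it
as in Theorem \ref{main}(a). We have $E\cdot C\ge0$ because $C$ meets the
interior. For $S\subsetneq V$ we have $\pi_S^*D_S\cdot C\ge0$ by minimality, since
forgetful maps send $F$-curves to $F$-curves or to points. Hence
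$-\la(K+\psi)\cdot C<0$, which gives the first assertion.

The map $X_i\to\oM_{0,n}$ sends the section given by $i$ birationally onto $C$. By
Proposition \ref{square}, this section has negative self-intersection.
\end{proof}

\section{Curves on blow-ups of $\PP^2$}\label{plane section}

Let $X$ be the blow-up of $\PP^2$ at distinct points $p_i$ indexed by the
markings, and let $h:X\to\oM_{0,n}$ be the morphism given by projection. Write $H$
for the class of a line and $E_i$ for the exceptional curves. We recall two
results of Castravet and Tevelev.

\begin{thm}\cite[Thm.~3.1, Prop.~3.3]{CT1}\label{CT}
Suppose that no conic, smooth or not, contains all the points.
\begin{itemize}
\item[(a)] Let $I$ be the set of all markings on a line through at least two of
the points. Then $h^*\de_I$ is the proper transform of that line. If $|I|\ge3$ and
$k\in I$, then $h^*\de_{I\setminus\{k\}}=E_k$. All other boundary divisors pull
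back to zero.
\item[(b)] The push-forwards of the curves $E_i$, and of the proper transforms of
all lines, lie in the $F$-cone.
\end{itemize}
\end{thm}

Adding points to the configuration lifts each curve to its proper transform, and
forgetful maps preserve the $F$-cone. To prove Theorem \ref{planes} we may
therefore add general points. We assume from now on that no conic contains all
the points, and that $p_\infty$ is not collinear with any two others.

\begin{lemma}\label{conic}
The class $h_*\big(2H-\sum_{i\in V\cup\{\infty\}}E_i\big)$ lies in the $F$-cone.
\end{lemma}

Note that no effective curve on $X$ has this class.

\begin{proof}
Let $\Ga$ be the linear hypergraph of maximal collinear sets of at least three
points. Its members are subsets of $V$, and the line through $p_\infty$ and $p_i$
corresponds to $\de_{V\setminus\{i\}}$. By \eqref{psi} and Theorem \ref{CT}(a),
$$h^*\psi\cdot H=|V|-1,\qquad h^*\psi\cdot E_\infty=|V|-2,\qquad
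h^*\psi\cdot E_k=1\quad(k\in V).$$
Let $D=D_f$ be $F$-nef, and write $\partial_kf(A)=f(A)-f(A\setminus\{k\})$. Using
Theorem \ref{CT}(a) again, we find
\begin{align*}
h^*D\cdot H&=\sum_{k\in V}\partial_kf(V)-f(V)-\sum_{P\in\Ga}f(P),\\
h^*D\cdot E_\infty&=\sum_{k\in V}\partial_kf(V)-2f(V),\\
h^*D\cdot E_k&=\partial_kf(V)-\sum_{P\in\Ga,\ P\ni k}\partial_kf(P).
\end{align*}
Therefore
$$h^*D\cdot\Big(2H-\sum_iE_i\Big)=
\sum_{P\in\Ga}\Big(\sum_{k\in P}\partial_kf(P)-2f(P)\Big).$$
Order the elements of $P$, and let $P_{<k}$ and $P_{>k}$ be the sets of elements
before and after $k$. By Lemma \ref{monotone}(a),
$$\partial_kf(P)=u_k(P\setminus\{k\})\ge u_k(P_{<k})+u_k(P_{>k}).$$
When we sum over $k\in P$, each of the two terms on the right telescopes to
$f(P)$. So the contribution of every $P$ is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planes}]
Let $D$ be $F$-nef and write $h^*D=cH-\sum a_iE_i$. Apply Theorem \ref{CT}(b) to
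$E_i$ and to a general line through $p_i$. Together with Lemma \ref{conic}, this
gives
$$0\le a_i\le c,\qquad\sum a_i\le2c.$$
Let $C\subset X$ be an irreducible curve. By Theorem \ref{CT}(b), we may assume
that $C$ is the proper transform of a plane curve of degree $d\ge2$. Renumber the
points so that its multiplicities satisfy $m_1\ge m_2\ge\ldots\ge m_n\ge0$. By
B\'ezout's theorem $m_1+m_2\le d$. Hence
$$\sum a_im_i\le a_1m_1+(2c-a_1)m_2\le c\,(m_1+m_2)\le cd.$$
Thus $D\cdot h_*C\ge0$ for every $F$-nef divisor $D$.
\end{proof}

\end{document}
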